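\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\qed}{\hfill{\bf q.e.d.}\par\medskip}
\newcommand{\proof}{\noindent{\it Proof.} \ }
\newcommand{\p}{{\mathfrak p}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{On asymptotic invariants of space monomial curves
and existence of negative curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\p$ be the ideal of the curve $(t^a,t^b,t^c)$ over a field, where
$a$, $b$, $c$ are pairwise coprime.
We give formulas for the epsilon multiplicity and the asymptotic resurgence
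of $\p$, with no assumption of finite generation.
When $abc$ is not a square, we prove that the blow-up of ${\mathbb P}(a,b,c)$
at the point defined by $\p$ has a negative curve if and only if
either of these numbers is rational, and if and only if the
symbolic Rees ring of $\p$ has a rational Hilbert series.
We then construct negative curves in positive characteristic for the triples
$(l^2,l^2+1,l^2+l+1)$, none of which is detected by counting monomials.
For one triple, the negative curves may be different from each other in any
prescribed finite set of characteristics.
We do not decide whether a negative curve always exists when $abc$ is not a square.
\end{abstract}

\section{Introduction}

Let $k$ be a field, and let $a$, $b$, $c$ be pairwise coprime positive integers.
Let $\p=\p_k(a,b,c)\subset k[x,y,z]$ be the prime ideal of the curve $(t^a,t^b,t^c)$.
Cowsik's question for this ideal is whether the symbolic Rees ring
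\[
R_s(\p)=\bigoplus_{r\ge 0}\p^{(r)}T^r
\]
is Noetherian.
Goto, Nishida and Watanabe~\cite{GNW} found triples for which it is not,
in characteristic zero.
Kurano and Matsuoka~\cite{KM} showed that each such ring answers
Hilbert's fourteenth problem in the negative.

Cutkosky~\cite{Cu} studied $R_s(\p)$ on the blow-up $X$ of
${\mathbb P}(a,b,c)$ at the point $V_+(\p)$.
A curve on $X$ is called a {\em negative curve} if it has negative
self-intersection and is not the exceptional curve.
If $abc$ is not a square, a negative curve is necessary for finite generation.
In positive characteristic it is sufficient.
Kurano and Matsuoka proved that one exists when $(a+b+c)^2>abc$ and
$(a,b,c)\ne(1,1,1)$, by a count of monomials which they called the condition (C2).
They checked by computer that (C2) fails for $(9,10,13)$, and they
could not tell whether this triple has a negative curve in characteristic zero.

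Gonz\'alez-Anaya, Gonz\'alez and Karu catalogued the known negative
curves~\cite{GGK1}, and found quotients of weighted projective planes whose
blow-ups have none~\cite{GGK2}.
For a non-square $abc$, absence of a negative curve means that a Seshadri
constant is irrational.
Nagata's conjecture has now been proved~\cite{OAI}, and irrational Seshadri
constants have been found on other rational surfaces~\cite{LU}.
Those proofs move the points in a family, whereas $X$ has no moduli.

The main problem is to decide whether $X$ has a negative curve for every
non-square $abc$.
We have not solved it, even for $(9,10,13)$.
What we prove is that the answer is recorded exactly by three standard
invariants of $\p$, and that the negative curve depends on the characteristic
in an unbounded way.
The closest earlier result is that of Cutkosky and Kurano~\cite{CK},
who related negative curves to the asymptotic regularity of $\p^{(r)}$.

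In Section~\ref{sec2}, we collect what we need about $\p^{(r)}$ and $\p^r$.

In Section~\ref{sec3}, we shall prove that the epsilon multiplicity of $\p$ is
\[
\varepsilon(\p)=\alpha+\frac{abc}{\alpha}-(a+b+c)-2\delta+1
\]
(Theorem~\ref{eps}).
Here $\alpha$ is the Waldschmidt constant for the weighted degree, and $\delta$ is
the number of gaps of the semigroup $\langle a,b,c\rangle$.
We also determine the asymptotic resurgence $\hat\rho(\p)$ (Theorem~\ref{res}).
Resurgences were known for particular monomial curves~\cite{DC}, and they were
known to be less than $2$ in characteristic zero~\cite{GHM}.
Our formula shows that their supremum is $2$ (Example~\ref{two}).

In Section~\ref{sec4}, we shall prove that, for a non-square $abc$,
existence of a negative curve is equivalent to rationality of any one of
$\varepsilon(\p)$, $\hat\rho(\p)$ and the Hilbert series of $R_s(\p)$
(Theorem~\ref{main}).

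In Section~\ref{sec5}, we bound the multiplicity of a curve given by (C2)
(Theorem~\ref{bound}).

In Section~\ref{sec6}, we study the triples $(l^2,l^2+1,l^2+l+1)$, which begin
with $(9,10,13)$.
They do not satisfy (C2) (Theorem~\ref{noC2}), but all of them have a
negative curve in characteristic $2$.
Given finitely many primes, there is an $l$ for which $\varepsilon(\p)$ takes
pairwise different values in these characteristics and in characteristic zero
(Theorem~\ref{primes}).

\section{Symbolic powers and ordinary powers}\label{sec2}

Set $S=k[x,y,z]$ with $\deg x=a$, $\deg y=b$, $\deg z=c$, and
$\m=(x,y,z)$.
As in \cite{KM}, we write
\[
\xi=abc,\qquad \eta=a+b+c .
\]
We put $\p^{(r)}=S$ for $r\le 0$, and $h(n,r)=\dim_k[\p^{(r)}]_n$.
Symbolic powers of $\p$ commute with field extension \cite[Lemma~3.4]{KM},
so we may assume that $k$ is algebraically closed.

We use the following facts from \cite[Section~3]{KM}.
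The surface $X$ is normal, projective and ${\mathbb Q}$-factorial.
Its class group is ${\mathbb Z}A\oplus{\mathbb Z}E$, where $E$ is the
exceptional curve and $A$ is the pull-back of $\cO(1)$. We have
\[
A^2=1/\xi,\quad A.E=0,\quad E^2=-1,\quad
H^0(X,\cO_X(nA-rE))=[\p^{(r)}]_n .
\]
A curve other than $E$ is defined by an irreducible homogeneous polynomial.
Its class is $nA-rE$, where $n$ is the degree of the polynomial and $r$ is its
order in the regular local ring $S_\p$.
Furthermore,
\begin{equation}\label{count}
h(n,r)\ge \dim_k S_n-r(r+1)/2\qquad (r\ge 0).
\end{equation}
The condition (C2) says that the right-hand side of (\ref{count}) is positive for
some positive integers $n$, $r$ with $n/r<\sqrt\xi$.

Define
\[
\alpha=\inf\{\,n/r \mid r>0,\ h(n,r)\neq 0\,\},\qquad s=\xi/\alpha .
\]
The least degree of a non-zero element of $\p^{(r)}$ is subadditive in $r$,
so its quotient by $r$ converges to $\alpha$.
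By (\ref{count}), we have $\alpha\le\sqrt\xi$.

\begin{Lemma}\label{cone}
\begin{enumerate}
\item
A negative curve exists if and only if $\alpha<\sqrt\xi$.
In this case it is unique. If $C\sim dA-mE$ is the negative curve
and $f$ is its equation, then $\alpha=d/m$.
\item
Let $g$ be a non-zero element of $[\p^{(r)}]_n$.
If a negative curve exists, assume that $f$ does not divide $g$.
Then $n\ge sr$.
\item
The class $tA-E$ is nef for $t\ge s$, and ample for $t>s$.
\end{enumerate}
\end{Lemma}

\proof
A curve of class $nA-rE$ other than $E$ is negative exactly when $n<r\sqrt\xi$.
Degree and order are additive on products, so we obtain the first statement of (1).
If $C$ is negative and $C'\sim nA-rE$ is a curve other than $C$ and $E$,
then $C.C'\ge0$ gives
\[
n\ge (\xi m/d)\,r\ge \sqrt\xi\, r .
\]
This proves the rest of (1), and also (2) when $C$ exists.
If it does not exist, then $s=\alpha$ and (2) is the definition of $\alpha$.

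For every curve $C'\sim nA-rE$ other than $E$, we have
$(sA-E).C'=n/\alpha-r\ge0$. Also $(sA-E).E=1$.
So $sA-E$ is nef. Since $A$ is nef and the Picard number is two,
(3) follows from Kleiman's criterion.
\qed

The letters $C$, $f$, $d$, $m$ will keep this meaning.

\begin{Lemma}\label{vol}
For any integer $t_0\ge s$,
\[
\lim_{r\to\infty}\frac1{r^3}\sum_{n\le t_0r}h(n,r)
=\frac{t_0^3}{6\xi}-\frac{t_0}{2}+\frac{\alpha+s}{6}.
\]
\end{Lemma}

\proof
Define a continuous function on $t\ge0$ by
\[
V(t)=
\begin{cases}
0 & (t\le\alpha),\\
(t-\alpha)^2/\bigl(\alpha(s-\alpha)\bigr) & (\alpha<t<s),\\
t^2/\xi-1 & (t\ge s).
\end{cases}
\]
Let $t$ be rational and let $r$ run over the multiples of a sufficiently
divisible integer. We claim that $h(tr,r)/r^2\to V(t)/2$.
For $t<\alpha$ this is clear.
For $t\ge s$ it is the asymptotic Riemann--Roch formula for a nef divisor.
Suppose $\alpha\le t<s$, and put $\lambda=(t-\alpha)/(s-\alpha)$. Then
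\[
(tr,r)=\frac{(1-\lambda)r}{m}\,(d,m)+(s\lambda r,\lambda r).
\]
By Lemma~\ref{cone}~(2), we may divide by $f$ repeatedly, and we obtain
$h(tr,r)=h(s\lambda r,\lambda r)$.
The claim follows because $\lambda^2(s^2/\xi-1)=V(t)$.

The function $h$ is non-increasing in $r$, and $h(n,r)\le h(n',r)$ whenever
$n'-n$ lies in $\langle a,b,c\rangle$.
Comparing with rational numbers on both sides of $t$, we see that
$h(\lfloor tr\rfloor,r)/r^2\to V(t)/2$ for every real $t>0$, with no restriction on $r$.
These functions are uniformly bounded on $[0,t_0]$.
So the limit in the lemma is
\[
\frac12\int_0^{t_0}V(t)\,dt
=\frac12\left(\frac{(s-\alpha)^2}{3\alpha}+\frac{t_0^3-s^3}{3\xi}-t_0+s\right).
\]
Substituting $s^3/\xi=s^2/\alpha$ gives the result.
\qed

By Herzog~\cite{He}, $\p$ has $\mu$ minimal generators, where $\mu=2$ or $3$.
Let
\[
0\longrightarrow\bigoplus_{j=1}^{\mu-1}S(-\sigma_j)\longrightarrow
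\bigoplus_{i=1}^{\mu}S(-d_i)\longrightarrow\p\longrightarrow0
\]
be the minimal free resolution, and let $e$ be the largest of the $d_i$.
Some generator satisfies the hypothesis of Lemma~\ref{cone}~(2), so $e\ge s$.
Put
\[
p_\nu=\sum_i d_i^{\,\nu}-\sum_j\sigma_j^{\,\nu},
\]
and let $\delta$ be the number of positive integers outside $\langle a,b,c\rangle$.

\begin{Lemma}\label{moments}
We have $p_1=0$, $p_2=-2\xi$ and $p_3=3\xi(1-2\delta-\eta)$.
\end{Lemma}

\proof
Put $u=\exp\tau$ in the Hilbert series of $S/\p$.
From the semigroup we get $-1/\tau+1/2-\delta+O(\tau)$.
From the resolution we get
\[
\frac{p_1\tau+p_2\tau^2/2+p_3\tau^3/6+O(\tau^4)}
{\xi\tau^3\,(1+\eta\tau/2+O(\tau^2))}.
\]
Compare the coefficients of $\tau^{-2}$, $\tau^{-1}$ and $1$.
\qed

The next lemma is well known. We include the short proof.

\begin{Lemma}\label{ordinary}
\begin{enumerate}
\item
The Rees ring of $\p$ is $S[T_1,\dots,T_\mu]/(L_1,\dots,L_{\mu-1})$, where
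the $L_j$ are the linear forms given by the syzygies, and they form a regular sequence.
\item
We have $\p^{(r)}/\p^r=H^0_\m(S/\p^r)$, and this module is zero in
degrees $n\ge(r+1)e$.
\end{enumerate}
\end{Lemma}

\proof
The ring in (1) is the symmetric algebra of $\p$.
Outside $\m$, the ideal $\p$ is locally the unit ideal or is generated by a
regular sequence. There the symmetric algebra is the Rees ring, and $\p^r=\p^{(r)}$.
The fiber over $\m$ has dimension $\mu\le3$.
Hence the symmetric algebra has dimension $4$, so it is a complete intersection.
It is unmixed, and therefore it has no $\m$-torsion.
This proves (1) and the first part of (2).

The part of $T$-degree $r$ of the Koszul complex on the $L_j$ is a free resolution
$0\to F_2\to F_1\to F_0$ of $\p^r$, with $F_2=0$ if $\mu=2$ or $r\le1$.
It gives
\[
H^0_\m(S/\p^r)\simeq H^1_\m(\p^r)\subset H^3_\m(F_2).
\]
The generators of $F_2$ have degree at most
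$\sigma_1+\sigma_2+(r-2)e$, which is at most $(r+1)e$ since $p_1=0$.
As $H^3_\m(S)$ lives in negative degrees, (2) follows.
\qed

\section{Epsilon multiplicity and asymptotic resurgence}\label{sec3}

The {\em epsilon multiplicity} \cite{UV} of $\p$ is
\[
\varepsilon(\p)=\limsup_{r\to\infty}\frac{3!}{r^3}\,\ell_S(\p^{(r)}/\p^r).
\]
The idea of computing such a limit as an integral of volumes on a blow-up
comes from \cite{CHST}.

\begin{Theorem}\label{eps}
For any field $k$ and any pairwise coprime $a$, $b$, $c$, the above is a limit, and
\[
\varepsilon(\p)=\alpha+\frac{\xi}{\alpha}-\eta-2\delta+1 .
\]
In particular $\varepsilon(\p)\ge 2\sqrt\xi-\eta-2\delta+1$, and the inequality is
strict if and only if $X$ has a negative curve.
\end{Theorem}

\proof
Let $\kappa$ run over the degrees of the generators of the resolution of $\p^r$ in
Lemma~\ref{ordinary}, with signs according to the homological degree.
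There are $O(r^2)$ of them. They are at most $2er$ for $r\ge1$, because $p_1=0$.
Put $M_\nu(r)=\sum\pm\kappa^\nu$. Then
\begin{eqnarray*}
\sum_{r,\nu}M_\nu(r)\frac{\tau^\nu}{\nu!}T^r
&=&\frac{\prod_j(1-T\exp(\sigma_j\tau))}{\prod_i(1-T\exp(d_i\tau))}\\
&=&\frac1{1-T}\exp\Bigl(\sum_{\nu\ge2}p_\nu\frac{\tau^\nu}{\nu!}
\sum_{j\ge1}j^{\nu-1}T^j\Bigr).
\end{eqnarray*}
Therefore
\[
M_0=1,\quad M_1=0,\quad M_2=p_2\frac{r(r+1)}2,\quad M_3=p_3\frac{r(r+1)(2r+1)}6 .
\]

Since $a$, $b$, $c$ are pairwise coprime, all poles of the Hilbert series of $S$
other than $u=1$ are simple.
Hence there are constants $c_1$, $c_2$ such that
\[
\sum_{n\le N}\dim_kS_n=\frac{N^3}{6\xi}+c_2N^2+c_1N+O(1)\qquad(N\ge0).
\]
Put $t_0=2e$. We apply this with $N=t_0r-\kappa$ and take the alternating sum.
Using $p_2=-2\xi$, we obtain
\[
\sum_{n\le t_0r}\dim_k[\p^r]_n
=\left(\frac{t_0^3}{6\xi}-\frac{t_0}2-\frac{p_3}{18\xi}\right)r^3+O(r^2).
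\]
By Lemma~\ref{ordinary}~(2), the module $\p^{(r)}/\p^r$ is zero in degrees above $t_0r$.
Subtracting from the formula of Lemma~\ref{vol}, we find
\[
\lim_{r\to\infty}\frac{6}{r^3}\,\ell_S(\p^{(r)}/\p^r)=\alpha+s+\frac{p_3}{3\xi}.
\]
Now apply Lemma~\ref{moments}.
The last statement follows from Lemma~\ref{cone}~(1).
\qed

The {\em asymptotic resurgence} \cite{GHV} of $\p$ is
\[
\hat\rho(\p)=\sup\{\,i/r\mid \p^{(ij)}\not\subset\p^{rj}\text{ for all }j\gg0\,\}.
\]
It is $1$ if $\mu=2$.
For $g\ne0$, let $\ord(g)$ be the largest $r$ such that $g\in\p^r$, and put
\[
\omega(g)=\lim_{j\to\infty}\ord(g^j)/j=\sup_j\ord(g^j)/j .
\]
By a theorem of Rees and Nagata, $\omega(g)$ is a rational number
\cite[Chapter~10]{SH}.

The proof below compares initial degrees with saturation degrees, as in
\cite{BH} and \cite{GHV}. See \cite{DFMS} for a general description of
$\hat\rho$ by valuations.

\begin{Theorem}\label{res}
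Assume $\mu=3$.
\begin{enumerate}
\item
If $X$ has no negative curve, then $\hat\rho(\p)=e/\sqrt\xi$.
\item
If $X$ has a negative curve, then
\[
\hat\rho(\p)=\max\left\{\frac{e\,\alpha}{\xi},\ \frac{m}{\omega(f)}\right\}.
\]
If $m=1$, this number is $de/\xi$.
\end{enumerate}
\end{Theorem}

\proof
Let $\theta$ be the asserted value.
In both cases $\theta\ge e/s\ge1$.

By \cite{He}, each of the three generators is the difference of a power of one
variable and a monomial divisible by both of the other variables.
After permuting the variables, we may assume that the generator containing a
power of $z$ has degree $e$.
Setting $x=y=0$, we see that
\begin{equation}\label{axis}
g\in[\p^r]_n\ \text{ and }\ g(0,0,1)\ne0\ \Longrightarrow\ n\ge er .
\end{equation}

First we prove $\hat\rho(\p)\ge\theta$.
Suppose $i/r<e/s$, and choose a rational number $t$ with $s<t<er/i$.
Since $tA-E$ is ample, there exist $v>0$ and $g\in[\p^{(v)}]_{tv}$ with
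$g(0,0,1)\ne0$.
The element $g^{\lceil ij/v\rceil}$ of $\p^{(ij)}$ has degree $tij+O(1)$.
By (\ref{axis}), it is not in $\p^{rj}$ for $j\gg0$.
Similarly, suppose that $C$ exists and $i/r<m/\omega(f)$.
Then $f^{\lceil ij/m\rceil}\in\p^{(ij)}$, and its $\ord$ is at most
$\omega(f)\lceil ij/m\rceil$, which is less than $rj$ for $j\gg0$.

Next we prove $\hat\rho(\p)\le\theta$.
Lemma~\ref{ordinary}~(2) implies that
\begin{equation}\label{ordbound}
0\ne g\in[\p^{(v)}]_n\ \Longrightarrow\ \ord(g)\ge\min\{v,\ n/e-2\}.
\end{equation}
Fix $\theta'>\theta$, and let $g$ be a non-zero homogeneous element of $\p^{(v)}$.

If $C$ does not exist, then $\deg g\ge sv$, and (\ref{ordbound}) gives
$\ord(g)\ge v/\theta'-2$.

If $C$ exists, write $g=f^wg'$ with $g'$ not divisible by $f$.
Then $g'\in\p^{(v-wm)}$, and $\deg g'\ge s(v-wm)$ by Lemma~\ref{cone}~(2).
Hence $\ord(g')\ge(v-wm)/\theta'-2$. (This is trivial when $v<wm$.)
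Since $\omega(f)>m/\theta'$, there is a constant $c_0$ such that
$\ord(f^w)\ge wm/\theta'-c_0$ for all $w\ge0$.
Thus $\ord(g)\ge v/\theta'-c_0-2$.

In either case $\p^{(ij)}\subset\p^{rj}$ for $j\gg0$ whenever $i/r>\theta'$.

Finally, if $m=1$, then $\omega(f)=1$ and $e\alpha/\xi=e/s\ge1$.
\qed

\begin{Remark}\label{pure}\rm
Arrange the variables as in the proof, and suppose $f(0,0,1)\ne0$.
Applying (\ref{axis}) and (\ref{ordbound}) to the powers of $f$, we get
$\omega(f)=d/e$. Hence $\hat\rho(\p)=e/\alpha$.
For $(3,4,5)$ we have $(d,m)=(15,2)$, $e=10$ and $\delta=2$,
so that $\hat\rho(\p)=4/3$ and $\varepsilon(\p)=1/2$.
\end{Remark}

\begin{Example}\label{two}\rm
Let $a\ge3$ and $b\ge a+2$ be coprime, and let $c=ab-a-b$.
The binomials
\[
y^{a-1}-xz,\qquad x^{b-1}-yz,\qquad z^2-x^{b-2}y^{a-2}
\]
lie in $\p$, and together with $x$ they generate an ideal of colength $a$.
So they generate $\p$.
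Their degrees are $ab-b$, $ab-a$ and $e=2c$.
The inequality $(ab-b)^2<\xi$ is equivalent to $a^2<b(a-1)$, which is true.
Hence the first binomial defines the negative curve, and
\[
\hat\rho(\p)=\frac{(ab-b)\cdot 2c}{abc}=2-\frac2a .
\]
We always have $\p^{(2r)}\subset\p^r$ by \cite{ELS} and \cite{HH}.
Therefore, over any field, the supremum of the resurgences, and of the asymptotic
resurgences, of space monomial primes is $2$.
\end{Example}

\section{Hilbert series and existence of a negative curve}\label{sec4}

The Hilbert series of $R_s(\p)$ is
\[
H(u,T)=\sum_{r\ge0}\sum_{n\ge0}h(n,r)\,u^nT^r .
\]
We use the method of Cutkosky and Srinivas~\cite{CS}, which was applied to
$X$ in \cite{CK}. It rests on the following two theorems.
\begin{itemize}
\item[(F)]
(Fujita; see \cite[Theorem~1.4.35]{La}.)
Let $\mathcal F$ be a coherent sheaf and $L$ an ample Cartier divisor on a projective
variety. There is a $j_0$ such that $\mathcal F(jL+N)$ has no higher cohomology
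for all $j\ge j_0$ and all nef Cartier divisors $N$.
\item[(CS)]
(\cite[Theorem~7]{CS}.)
Let $G$ be a connected commutative algebraic group in characteristic zero.
If a cyclic subgroup of $G$ is Zariski dense, then so is every infinite subset of it.
\end{itemize}

\begin{Lemma}\label{ray}
Assume that the characteristic of $k$ is zero and that $C$ exists.
Let $L$ be a Cartier divisor which is a positive multiple of $A$ or of $sA-E$.
For any Weil divisor $N$, the function $i\mapsto h^0(X,\cO_X(N+iL))$ is, for
$i\gg0$, the sum of a polynomial and a periodic function.
\end{Lemma}

\proof
Put $B=E$ in the first case and $B=C$ in the second.
Then $L.B=0$.
Let $Z$ be a positive multiple of $B$ which is Cartier.
By Lemma~\ref{cone}~(3), $jL-Z$ is ample for some $j>0$.
Put $\mathcal F=\cO_X(N)$.
By (F), there is a positive multiple $W$ of $Z$ such that
$\mathcal F(iL-W)$ has no higher cohomology for $i\gg0$.
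For such $i$,
\[
h^0(X,\mathcal F(iL))=\chi(X,\mathcal F(iL))+h^1(W,\mathcal F(iL)|_W),
\]
and the Euler characteristic is a polynomial in $i$.

The line bundle $\cO_W(L)$ has degree zero on $B$, so it lies in the algebraic group
$\operatorname{Pic}^0(W)$.
Some power $\cO_W(gL)$ generates a dense subgroup of a connected closed subgroup $G$.
Fix $i_0$. The function
\[
M\longmapsto h^1(W,\mathcal F(i_0L)|_W\otimes M)
\]
is constant on a non-empty open subset of $G$.
This follows from the semicontinuity theorem, since a universal line bundle
exists on a flat cover of $G$.
If $G$ is not trivial, then by (CS) this open set contains all but finitely many
powers of $\cO_W(gL)$.
Hence $h^1(W,\mathcal F(iL)|_W)$ has period $g$ for $i\gg0$.
\qed

\begin{Proposition}\label{series}
If $X$ has a negative curve, then $H(u,T)$ is a rational function.
If $H(u,T)$ is a rational function, then $\alpha$ is a rational number.
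\end{Proposition}

\proof
Suppose that $C$ exists.
In positive characteristic $R_s(\p)$ is finitely generated~\cite{Cu}, so we
assume that the characteristic is zero.
Put $h'(n,r)=h(n,r)-h(n-d,r-m)$. Then
\[
(1-u^dT^m)H(u,T)=\sum_{r\ge0}\sum_n h'(n,r)u^nT^r
+\sum_{0\le r<m}\sum_n(\dim_kS_{n-d})u^nT^r ,
\]
and the last sum is rational.
By Lemma~\ref{cone}~(2), $h'(n,r)=0$ if $r\ge0$ and $n<sr$.

Let $L_1$ and $L_2$ be positive Cartier multiples of $A$ and $sA-E$.
The classes $nA-rE$ with $r\ge0$ and $n\ge sr$ form a finite disjoint union of
translates of ${\mathbb Z}_{\ge0}L_1+{\mathbb Z}_{\ge0}L_2$.
So it is enough to show that
\[
\sum_{i,j\ge0}h^0(X,\cO_X(N+iL_1+jL_2))\,U^iV^j
\]
is rational for each Weil divisor $N$.
The divisor $L_1+L_2$ is ample.
By (F), there is a $j_0$ such that the coefficient is a polynomial in $(i,j)$
on the region $i,j\ge j_0$.
The rest of the quadrant is a finite union of half-lines, and Lemma~\ref{ray}
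applies to each of them. This proves the first statement.

For the second, let $K={\mathbb Q}((u))$ with $|u|=\exp(-1)$, and regard $H$ as
an element of $K[[T]]$.
The order in $u$ of the coefficient of $T^r$, divided by $r$, tends to $\alpha$.
So the radius of convergence of $H$ is $\exp\alpha$.
If $H$ is rational, this radius is the least absolute value of a pole of $H$
in an algebraic closure of $K$.
The logarithm of any such absolute value is rational.
\qed

\begin{Theorem}\label{main}
Let $k$ be any field, and let $a$, $b$, $c$ be pairwise coprime positive integers such
that $abc$ is not a square. Then the following conditions are equivalent.
\begin{enumerate}
\item
$X$ has a negative curve.
\item
The Hilbert series of $R_s(\p)$ is a rational function.
\item
$\varepsilon(\p)$ is a rational number.
\item
$\hat\rho(\p)$ is a rational number.
\end{enumerate}
In positive characteristic, they are also equivalent to finite generation of $R_s(\p)$.
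\end{Theorem}

\proof
If (1) holds, then $\alpha$ is rational, and (2), (3), (4) follow from
Proposition~\ref{series} and Theorems~\ref{eps} and \ref{res}.

If (1) fails, then $\alpha=\sqrt\xi$ is irrational, and $\mu=3$ by
\cite[Remark~3.9]{KM}.
So (2) fails by Proposition~\ref{series}.
Moreover,
\[
\varepsilon(\p)=2\sqrt\xi-\eta-2\delta+1\quad\text{and}\quad
\hat\rho(\p)=e/\sqrt\xi
\]
are irrational.

Finally, finite generation implies (2). In positive characteristic, (1)
implies finite generation~\cite{Cu}.
\qed

\begin{Remark}\rm
The non-Noetherian rings of \cite{GNW} have negative curves \cite[Remark~3.5]{KM}.
So these counterexamples to Hilbert's fourteenth problem have rational Hilbert series.
\end{Remark}

\section{Multiplicity of a curve given by (C2)}\label{sec5}

Kurano and Matsuoka reduced (C2) to a finite computation by bounding the degree
\cite[Theorem~5.4]{KM}.
The following bound on the multiplicity is small enough to be used by hand.

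\begin{Theorem}\label{bound}
Let $\gamma$ be the number of torus-invariant curves on a toric resolution of
${\mathbb P}(a,b,c)$. Then
\[
\dim_kS_n\le\frac{(n+\eta/2)^2}{2\xi}+\frac{\gamma-4}{8}\qquad(n\ge0).
\]
If $\vartheta=\eta/\sqrt\xi$ is less than $1$ and (C2) is satisfied by $(n,r)$, then
\[
r<\frac{\gamma-12+\vartheta^2}{4(1-\vartheta)} .
\]
\end{Theorem}

\proof
Let $\pi:Y\to{\mathbb P}(a,b,c)$ be the resolution, and let $N$ be a torus-invariant
Weil divisor in the class of $\cO(n)$.
Put $M=\lfloor\pi^*N\rfloor$.
Then $H^0(Y,\cO_Y(M))=S_n$.
The round-down of a nef ${\mathbb Q}$-divisor on a complete toric variety has no higher
cohomology \cite[Theorem~9.3.5]{CLS}.
Since $K_Y^2=12-\gamma$, the Riemann--Roch formula gives
\[
\dim_kS_n=\frac12\,(M-K_Y/2)^2+\frac{\gamma-4}8 .
\]
The divisor $M-K_Y/2$ is numerically the sum of the pull-back of
$\cO(n+\eta/2)$ and an exceptional ${\mathbb Q}$-divisor.
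These two are orthogonal, and the second has non-positive square.
This proves the first inequality.

If (C2) is satisfied by $(n,r)$, it follows that
\[
\frac{r(r+1)}2+1\le\dim_kS_n<\frac{(r+\vartheta/2)^2}2+\frac{\gamma-4}8 .
\]
This is the second inequality.
\qed

\section{The case where $(a,b,c)=(l^2,l^2+1,l^2+l+1)$}\label{sec6}

In this section $l\ge3$ and $(a,b,c)=(l^2,l^2+1,l^2+l+1)$.
These integers are pairwise coprime, and $\xi$ is not a square since $b$ is not.
Squaring, we check that
\begin{equation}\label{sqrt}
l^3+\tfrac12l^2+\tfrac78l<\sqrt\xi<l^3+\tfrac12l^2+l .
\end{equation}

\subsection{Negative curves in positive characteristic}

Let $p$ be the characteristic of $k$, and let $q>1$ be a power of $p$.
The Laurent monomials
\[
X_1=x^l/y,\qquad X_2=z^{l-1}/x,\qquad X_3=y^l/z
\]
all have degree $l^3-l^2-1$. Consider
\[
G_q=X_1^{q+1}X_3+X_2^{q+1}X_1+X_3^{q+1}X_2
-X_1X_2X_3\,(X_1^{q-1}+X_2^{q-1}+X_3^{q-1}).
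\]
Up to a change of coordinates, $G_2$ is the curve of characteristic $2$ used in
\cite{GGK2}; see also \cite{Ku}.
It is stated in \cite{GGK1} that $(9,10,13)$ has negative curves in characteristics
$2$ and $3$.
The Frobenius map was used in a similar way to produce negative curves in \cite{CD}.

\begin{Proposition}\label{curve}
Put
\[
g_q=(xy)^{1+\max\{0,\,q-l\}}\,z^{1+\max\{0,\,q-l+1\}}\,G_q .
\]
\begin{enumerate}
\item
$g_q$ is an irreducible polynomial of order $q+1$ in $S_\p$. Its degree is
\[
n_q=
\begin{cases}
q(l^3-l^2-1)+2l^3+l^2+l & (q\le l-1),\\
q(l^3+2l^2+l+1)-l^3+l^2+1 & (q\ge l).
\end{cases}
\]
\item
If $2l/3\le q\le 4l/3-1$, then $q\sqrt\xi<n_q<(q+1)\sqrt\xi$.
In particular, $g_q$ defines the negative curve, and $R_s(\p)$ is Noetherian.
\end{enumerate}
\end{Proposition}

\proof
The exponent vectors of $X_1/X_2$ and $X_1/X_3$ are $(l+1,-1,1-l)$ and $(l,-l-1,1)$.
Their vector product is $-(a,b,c)$.
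So they are a basis of the lattice of Laurent monomials of degree zero.
Consequently, $U=X_1-X_2$ and $V=X_3-X_1$ form a regular system of parameters of $S_\p$.
In characteristic $p$, we have the identity
\[
G_q=X_1(U+V)U^q+X_2V^{q+1}.
\]
As the $X_i$ are units of $S_\p$, the order of $G_q$ is $q+1$.

In terms of the $X_i$, the Newton polygon of $G_q$ is the triangle with vertices
\[
(q+1,0,1),\qquad(1,q+1,0),\qquad(0,1,q+1).
\]
Indeed, $(q,1,1)$ is their average with weights proportional to $q^2$, $q$, $1$,
and the other two exponents are obtained by symmetry.
The edges of this triangle are primitive vectors.
So it is not a Minkowski sum of two lattice polygons different from points,
and $G_q$ is an irreducible Laurent polynomial.

In terms of $x$, $y$, $z$, the three vertices are
\[
(l(q+1),\,l-q-1,\,-1),\quad (l-q-1,\,-1,\,(l-1)(q+1)),\quad (-1,\,l(q+1),\,l-q-2).
\]
Hence $g_q$ is a polynomial which is not divisible by $x$, $y$ or $z$, and so it
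is irreducible.
Since $\deg G_q=(q+2)(l^3-l^2-1)$, we obtain the formula for $n_q$.

We prove (2). Suppose $q\le l-1$. Then
\begin{equation}\label{alphaq}
\frac{n_q}{q+1}=l^3-l^2-1+\frac{l^3+2l^2+l+1}{q+1}.
\end{equation}
By (\ref{sqrt}), this is less than $\sqrt\xi$, because
\[
\left(\tfrac23l+1\right)\left(\tfrac32l^2+\tfrac78l+1\right)\ge l^3+2l^2+l+1 .
\]
Also
\[
n_q-q\sqrt\xi>2l^3+l^2+l-q\left(\tfrac32l^2+l+1\right)>0 .
\]

Suppose $q\ge l$. Then
\[
\frac{n_q}{q+1}=l^3+2l^2+l+1-\frac{2l^3+l^2+l}{q+1}.
\]
This is less than $\sqrt\xi$, because
$\tfrac43l\left(\tfrac32l^2+\tfrac18l+1\right)\le2l^3+l^2+l$.
Also
\[
n_q-q\sqrt\xi>q\left(\tfrac32l^2+1\right)-l^3+l^2+1>0 .
\]
The last statement is Cutkosky's theorem~\cite{Cu}.
\qed

\begin{Corollary}
In characteristic $2$, the ring $R_s(\p)$ is Noetherian for every $l\ge3$.
\end{Corollary}

\proof
Let $q_0$ be the largest power of $2$ such that $3q_0<2l$.
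The equality $3q_0=2l-1$ would force $q_0=1$ and $l=2$.
So $3q_0\le2l-2$, and $q=2q_0$ satisfies the hypothesis of Proposition~\ref{curve}~(2).
\qed

We shall use Nagura's theorem~\cite{Na}: for $t\ge25$, there is a prime between
$t$ and $6t/5$.

\begin{Theorem}\label{primes}
Let $\Sigma$ be a finite set of primes. There are infinitely many $l$ with the
following properties.
\begin{enumerate}
\item
For each $p\in\Sigma$, there is a negative curve in characteristic $p$.
Its multiplicity is one more than a power of $p$.
\item
The values of $\alpha$ in the characteristics belonging to $\Sigma\cup\{0\}$ are
pairwise different. The same is true for $\varepsilon(\p)$.
\end{enumerate}
\end{Theorem}

\proof
Apply Dirichlet's approximation theorem to the numbers $1/\log p$ for $p\in\Sigma$.
We obtain arbitrarily large real numbers $Q$ such that each $p\in\Sigma$ has a power
$q_p$ between $0.99\,Q$ and $1.01\,Q$.
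Put $l=\lceil1.1\,Q\rceil$.
For large $Q$ we have $4l/5<q_p\le l-1$.
Then (1) follows from Proposition~\ref{curve}, and the value of $\alpha$ in
characteristic $p$ is given by (\ref{alphaq}) with $q=q_p$.
The right-hand side of (\ref{alphaq}) is strictly decreasing in $q$.
So these values are pairwise different.

Choose a prime $p_0$ between $2l/3$ and $4l/5$.
By (\ref{alphaq}) again, $\alpha$ is larger in characteristic $p_0$ than in every
characteristic $p\in\Sigma$.
By \cite[Lemma~3.4]{KM}, the value in characteristic zero is at least
the value in characteristic $p_0$.
This proves (2) for $\alpha$.
The function $\alpha+\xi/\alpha$ is injective on $0<\alpha\le\sqrt\xi$,
so the statement for $\varepsilon(\p)$ follows from Theorem~\ref{eps}.
\qed

\subsection{Failure of (C2)}

\begin{Theorem}\label{noC2}
The triple $(l^2,l^2+1,l^2+l+1)$ does not satisfy (C2) for any $l\ge3$.
\end{Theorem}

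\proof
The case $l=3$ is in \cite[Section~6.1]{KM}. Let $l\ge4$, and suppose that (C2) is
satisfied by $(n,r)$.

First we bound $r$ from below.
Let $q$ be a power of a prime $p$ with $2l/3\le q\le4l/3-1$.
By (\ref{count}), there is a non-zero element of $[\p^{(r)}]_n$ in characteristic $p$.
Since $n<r\sqrt\xi\le sr$, it is divisible by $g_q$.
Thus $q\sqrt\xi<n_q\le n<r\sqrt\xi$, that is,
\begin{equation}\label{lower}
r\ge q+1 .
\end{equation}

Next we bound $r$ from above.
Let $e_1$, $e_2$ be a basis of ${\mathbb Z}^2$, and put $e_3=-e_1-e_2$.
The vectors
\[
v_x=le_1-e_2,\qquad v_z=(l-1)e_2-e_3,\qquad v_y=le_3-e_1
\]
satisfy $av_x+bv_y+cv_z=0$ and $\det(v_x,v_z)=b$.
So they span the fan of ${\mathbb P}(a,b,c)$.
Put $(l_1,l_2,l_3)=(l,l-1,l)$ and read indices modulo $3$.
The vectors $e_i$ and $je_i-e_{i+1}$, where $1\le i\le3$ and $0\le j\le l_i$,
span a smooth refinement.
Hence we may take $\gamma=3l+5$.
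By (\ref{sqrt}), we have $\vartheta<3/l$.
Theorem~\ref{bound} now gives
\[
r<\frac{3l-7+\vartheta^2}{4(1-\vartheta)}<\frac{3l(l-2)}{4(l-3)} .
\]

If $l=4$, then $\vartheta<0.72$ and the first inequality gives $r<5$.
This contradicts (\ref{lower}) with $q=4$.
If $l=5$, then $r<6$, which contradicts (\ref{lower}) with $q=5$.
If $l\ge6$, then $r<3(l+2)/4$.
So it is enough to find a prime $q$ with
\[
(3l+2)/4\le q\le4l/3-1 .
\]
We may take $q=7$, $11$, $17$, $29$ for $l$ in the ranges $6$--$8$, $9$--$14$,
$15$--$22$, $23$--$38$, respectively.
For larger $l$, Nagura's theorem gives such a prime.
\qed

\subsection{The triple $(9,10,13)$}

For $l=3$, the ideal $\p$ is generated by $x^4-yz^2$, $z^3-xy^3$ and $y^4-x^3z$.
We have $e=40$ and $\delta=18$, so that $\varepsilon(\p)=\alpha+1170/\alpha-67$.
The polynomials $g_2$ and $g_3$ contain $y^{10}$ and $y^{13}$, respectively, and
Remark~\ref{pure} applies with $y$ in place of $z$.
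We obtain the following values.
\[
\begin{array}{c|c|c|c}
 & (d,m) & \varepsilon(\p) & \hat\rho(\p)\\ \hline
\text{characteristic }2 & (100,3) & 43/30 & 6/5\\
\text{characteristic }3 & (130,4) & 3/2 & 16/13\\
\text{if there is no negative curve} & & 6\sqrt{130}-67 & 40/\sqrt{1170}
\end{array}
\]
It is conjectured that the last line holds in characteristic zero
(see \cite{GGK1}, \cite{GGK2}).
We have not been able to prove this.

\begin{thebibliography}{99}

\bibitem{BH}
C.~Bocci and B.~Harbourne,
{\it Comparing powers and symbolic powers of ideals},
J. Algebraic Geom. {\bf 19} (2010), 399--417.

\bibitem{CD}
R.~Cheng and R.~van Dobben de Bruyn,
{\it Unbounded negativity on rational surfaces in positive characteristic},
J. Reine Angew. Math. {\bf 783} (2022), 217--226.

\bibitem{CLS}
D.~Cox, J.~Little and H.~Schenck,
{\it Toric varieties}, Amer. Math. Soc., 2011.

\bibitem{Cu}
S.~D.~Cutkosky,
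{\it Symbolic algebras of monomial primes},
J. Reine Angew. Math. {\bf 416} (1991), 71--89.

\bibitem{CHST}
S.~D.~Cutkosky, H.~T.~H\`a, H.~Srinivasan and E.~Theodorescu,
{\it Asymptotic behavior of the length of local cohomology},
Canad. J. Math. {\bf 57} (2005), 1178--1192.

\bibitem{CK}
S.~D.~Cutkosky and K.~Kurano,
{\it Asymptotic regularity of powers of ideals of points in a weighted projective plane},
Kyoto J. Math. {\bf 51} (2011), 25--45.

\bibitem{CS}
S.~D.~Cutkosky and V.~Srinivas,
{\it On a problem of Zariski on dimensions of linear systems},
Ann. of Math. {\bf 137} (1993), 531--559.

\bibitem{DC}
C.~D'Cruz,
{\it Resurgence and Castelnuovo--Mumford regularity of certain monomial curves in ${\mathbb A}^3$},
Acta Math. Vietnam. {\bf 46} (2021).

\bibitem{DFMS}
M.~DiPasquale, C.~Francisco, J.~Mermin and J.~Schweig,
{\it Asymptotic resurgence via integral closures},
Trans. Amer. Math. Soc. {\bf 372} (2019), 6655--6676.

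\bibitem{ELS}
L.~Ein, R.~Lazarsfeld and K.~Smith,
{\it Uniform bounds and symbolic powers on smooth varieties},
Invent. Math. {\bf 144} (2001), 241--252.

\bibitem{GGK1}
J.~Gonz\'alez-Anaya, J.~L.~Gonz\'alez and K.~Karu,
{\it The geography of negative curves}, arXiv:2104.03950.

\bibitem{GGK2}
J.~Gonz\'alez-Anaya, J.~L.~Gonz\'alez and K.~Karu,
{\it Non-existence of negative curves}, arXiv:2110.13333.

\bibitem{GNW}
S.~Goto, K.~Nishida and K.-i.~Watanabe,
{\it Non-Cohen--Macaulay symbolic blow-ups for space monomial curves and
counterexamples to Cowsik's question},
Proc. Amer. Math. Soc. {\bf 120} (1994), 383--392.

\bibitem{GHM}
E.~Grifo, C.~Huneke and V.~Mukundan,
{\it Expected resurgences and symbolic powers of ideals},
J. London Math. Soc. {\bf 102} (2020), 453--469.

\bibitem{GHV}
E.~Guardo, B.~Harbourne and A.~Van Tuyl,
{\it Asymptotic resurgences for ideals of positive dimensional subschemes of projective space},
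Adv. Math. {\bf 246} (2013), 114--127.

\bibitem{He}
J.~Herzog,
{\it Generators and relations of abelian semigroups and semigroup rings},
Manuscripta Math. {\bf 3} (1970), 175--193.

\bibitem{HH}
M.~Hochster and C.~Huneke,
{\it Comparison of symbolic and ordinary powers of ideals},
Invent. Math. {\bf 147} (2002), 349--369.

\bibitem{Ku}
K.~Kurano,
{\it Equations of negative curves of blow-ups of Ehrhart rings of rational convex polygons},
arXiv:2101.02448.

\bibitem{KM}
K.~Kurano and N.~Matsuoka,
{\it On finite generation of symbolic Rees rings of space monomial curves and
existence of negative curves}, arXiv:0801.3896.

\bibitem{LU}
A.~Laface and L.~Ugaglia,
{\it Irrational Seshadri constants from dihedral orbits}, arXiv:2609.26521.

\bibitem{La}
R.~Lazarsfeld,
{\it Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Na}
J.~Nagura,
{\it On the interval containing at least one prime number},
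Proc. Japan Acad. {\bf 28} (1952), 177--181.

\bibitem{OAI}
OpenAI,
{\it Nagata's conjecture for plane curves}, preprint, September 2026.

\bibitem{SH}
I.~Swanson and C.~Huneke,
{\it Integral closure of ideals, rings, and modules}, Cambridge Univ. Press, 2006.

\bibitem{UV}
B.~Ulrich and J.~Validashti,
{\it Numerical criteria for integral dependence},
Math. Proc. Cambridge Philos. Soc. {\bf 151} (2011), 95--102.

\end{thebibliography}

\end{document}
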